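\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Fb}{\mathbb F}
\newcommand{\Kb}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fe}{\mathfrak e}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ds}{\mathsf D}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cw}{cw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
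\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Hopf cyclic Chern classes and Wu relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Hopf cyclic cohomology of the Moscovici--Rangipour Hopf algebra $\Kc_n$ over every integral domain. In characteristic $\ell>0$ it is the quotient of the truncated polynomial ring of Chern classes by the span of the Wu relations, which we derive from the $\ell$th power map on vector fields. The description known over $\Cb$ therefore holds exactly when the characteristic is $0$ or exceeds $n+1$. Over $\Fb_2$ one obtains the dual of the unoriented bordism group $\mathfrak N_n(\RP^\infty)$.
\end{abstract}

\section*{Introduction}

Hopf cyclic cohomology was introduced by Connes and Moscovici~\cite{cm,cm2}, who showed that for the Hopf algebra $\Hc_n$ of transverse symmetries it reproduces the Gelfand--Fuks cohomology~\cite{GF}. Moscovici and Rangipour~\cite{MR} later defined a Hopf algebra $\Kc_n$, generated by the partial derivatives and the Jacobian matrix acting on a crossed product of functions by diffeomorphisms. Using \cite{mr09} and a van Est isomorphism from \cite{RS}, they proved that $HP^\bullet(\Kc_n;{}^{\s^{-1}}\Cb)$ is isomorphic to the truncated polynomial ring of Chern classes \cite[Theorem 3.2]{MR}. Their proof depends on characteristic zero, through the complete reducibility of $\GL_n$-modules and the passage to Lie algebra cochains.
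\smallskip

In this paper we determine the cohomology of the Hopf algebra $\Kc_n(R)$ generated by the same operators over an arbitrary integral domain $R$. Give $c_i$ degree $i$. We show (Theorem~\ref{main}) that the Hochschild cohomology is concentrated in degree $n$, and that a Chern--Weil map induces an isomorphism
\[
HP^{\bullet}\big(\Kc_n(R);{}^{\s^{-1}}R\big)\;\cong\;R[c_1,\dots,c_n]_{\le n}\big/\Wc_n(R).
\]
Here $\Wc_n(R)$ consists of the polynomials $c$ for which the Chern number
\begin{equation}\tag{$*$}\label{numbers}
\int_X \frac{c(TX)}{1-c_1(L)}\;\in R
\end{equation}
vanishes for every complex projective $n$-manifold $X$ and every line bundle $L$ on $X$. In characteristic zero $\Wc_n(R)=0$, so the theorem of \cite{MR} already holds over $\Zb$. In characteristic $\ell$ the module $\Wc_n(R)$ is spanned by explicit Wu relations, and it is nonzero exactly when $\ell\le n+1$.
\smallskip

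The main work is in characteristic $\ell$, where the relevant jet group $G_n$ is the group of augmented automorphisms of $\Fb_\ell[x_1,\dots,x_n]/(x_1^\ell,\dots,x_n^\ell)$. We compute its cohomology with coefficients in the exterior powers of the cotangent space, that is, the row cohomology of the bicomplex used in \cite[\S3]{MR}. The answer (Theorem~\ref{ring}) is the ring of mod $\ell$ Chern classes modulo all relations valid on $n$-manifolds, which was studied in topology by Brown and Peterson~\cite{BP}. The topological facts that we need are classical \cite{Thom,Milnor,AH,BP}. The use of symmetric powers of the coadjoint module goes back, in characteristic zero, to Gelfand, Feigin and Fuks~\cite{GFF} (see also Khoroshkin~\cite{Kh}), and the passage from a vector field to Chern numbers through a Koszul complex goes back to Carrell and Lieberman~\cite{CL}.
\smallskip

We proceed in the following order. In \S\ref{S1} we realize $\Kc_n(R)$ as a coalgebra of functions on a group scheme, and in \S\ref{S2} we reduce its cohomology to that of the groups $G_m$, $m\le n$. In \S\ref{S3} we compute the cohomology of the jet groups over $\Zb$, and over $\Fb_\ell$ in a stable range. The Wu relations are established in \S\ref{S4}. In \S\ref{S5} we descend from the stable range and prove the two theorems, which \S\ref{S6} illustrates by explicit cocycles. Throughout, the coefficients are given by the modular pair used in \cite{MR}; the further modular pairs which exist in positive characteristic are not treated.

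\tableofcontents

\section{The Hopf algebra $\Kc_n(R)$ and its jet group}\label{S1}

Let $R$ be an integral domain, let $k=\Zb$ or $\Fb_\ell$ be its prime ring, and let $\Kb\supset R$ be an algebraically closed field. Form the crossed product of $\Kb[[x_1,\dots,x_n]]$ by the group of formal diffeomorphisms fixing $0$, with multiplication
\begin{equation}\label{prod}
fU^*_\phi\; gU^*_\psi=f\cdot(g\circ\phi)\,U^*_{\psi\circ\phi}.
\end{equation}
It carries the operators
\[
X_j(fU^*_\phi)=\p_jf\,U^*_\phi,\qquad \s^i_\alpha(fU^*_\phi)=\p^\alpha\phi^i\cdot f\,U^*_\phi\quad(|\alpha|\ge1),
\]
and the invertible operator $\s=\det(\s^i_j)$.

\begin{definition}
$\Kc_n(R)$ is the $R$-algebra generated by the operators $X_j$, $\s^i_j$ and $\s^{-1}$.
\end{definition}

If $k=\Zb$ we call every multi-index \emph{allowed}. If $k=\Fb_\ell$ we call $\alpha$ allowed when all $\alpha_j<\ell$; for the other $\alpha$ the operators $X^\alpha$ and $\s^i_\alpha$ vanish. Let $A$ be the $k$-algebra of series $\sum a_\alpha x^{[\alpha]}$ over allowed $\alpha$, where $x^{[\alpha]}$ multiplies like $x^\alpha/\alpha!$. Let $\Fm\subset A$ be the series without constant term, $\Fa=\bigoplus_jA\p_j$ the vector fields, and $\Fa^\dagger$ those vanishing at $0$. We regard these as affine spaces over $k$, and write $\Fm^*$, $\Fa^*$, and so on for the spans of their coordinates.

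The \emph{jet group} $G=G_n$ is the group scheme of all $\phi\in\Fm^n$ with invertible linear part. We identify $\phi$ with the substitution $f\mapsto f\circ\phi$, so that $G$ acts on $A$ from the left. Over $\Zb$ this makes sense because the higher chain rule has integer coefficients. Over $\Fb_\ell$ one has $A=k[x]/(x_1^\ell,\dots,x_n^\ell)$, and $G$ is the group of automorphisms preserving $\Fm$, a closed subgroup of the reduction of the integral group. In both cases $G=N\rtimes\GL_n$, where $N$ consists of the elements tangent to the identity.

Let $V\subset\Fm^*$ be the span of the $\p_j|_0$, and put
\[
\Om^p=\wedge^pV^*,\qquad \om=\Om^n,\qquad G_{n,r}=(1+\Fm)^r\rtimes G_n .
\]

\begin{proposition}\label{functions}
$\Kc_n(k)$ is a Hopf algebra, free over $k$, with the modular pair in involution $(\varepsilon,\s^{-1})$, and $\Kc_n(R)=R\ot\Kc_n(k)$. As a coalgebra, $\Kc_n(k)$ is the space of regular functions of $(g,\phi)\in G_{n,1}$ which have degree at most $1$ in $g$.
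\end{proposition}

\begin{proof}
By the relations $[X_j,\s^i_\alpha]=\s^i_{\alpha+e_j}$, every element of $\Kc_n(R)$ is a sum $\sum F_\alpha X^\alpha$ over allowed $\alpha$, with $F_\alpha\in R\ot\Oc(G)$. Applying it to $gU^*_\phi$ and putting $x=0$ gives the function
\[
(g,\phi)\mapsto\sum F_\alpha(\phi)\,\p^\alpha g(0).
\]
This function determines the $F_\alpha$, since $\Kb$ is infinite. The assertions on the underlying modules follow.

In particular $\Kc_n(\Cb)$ is the Hopf algebra of \cite[\S1]{MR}, with the modular pair of \cite[\S3]{MR}. Its coproduct is defined by $h(ab)=h_{(1)}(a)h_{(2)}(b)$, so by \eqref{prod} it is dual to the group law of $G_{n,1}$. On generators,
\[
\Delta X_j=X_j\ot1+\sum_i\s^i_j\ot X_i,\quad \Delta\s^i_j=\sum_m\s^m_j\ot\s^i_m,\quad S(X_j)=-\sum_iS(\s^i_j)X_i ,
\]
and on $\Oc(G)$ the antipode is inversion. Thus the whole structure restricts to $\Kc_n(\Zb)$.

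The algebra map $\Kc_n(\Zb)\ot\Fb_\ell\to\Kc_n(\Fb_\ell)$ is restriction of functions to a closed subgroup, hence a coalgebra map. Its kernel is generated by the $X_j^\ell$ and the ideal of the subgroup $G$. The antipode preserves this kernel, because $S(X_j)$ acts on $fU^*_\phi$ through the conjugate of $-\p_j$ by $\phi$, whose $\ell$th power is zero. So $\Kc_n(\Fb_\ell)$ is a quotient Hopf algebra and inherits the modular pair.
\end{proof}

We write $HH^\bullet$, $HC^\bullet$, $HP^\bullet$ for the cohomologies of the Hopf cocyclic module \cite{cm2} with these coefficients. Cyclic cohomology is defined by the $(b,B)$-bicomplex, and $HP^\bullet$ is its limit under the periodicity operator. The last face of the Hochschild coboundary appends $\s^{-1}$. Multiplication by $\s^{\ot q}$ in degree $q$ therefore identifies the Hochschild complex with the regular cochains of $G_{n,1}$ with values in $\om$ which have degree at most $1$ in each argument $g_i$.

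\section{Reduction to the jet groups}\label{S2}

Cohomology of group schemes is computed by regular cochains, and with a complex as coefficients it means hypercohomology. For a semidirect product $U\rtimes H$, change variables in a cochain of $(u_1,\gamma_1),\dots,(u_q,\gamma_q)$ by letting $\gamma_1\cdots\gamma_{i-1}$ act on $u_i$. The Eilenberg--Zilber theorem then gives
\begin{equation}\label{EZ}
H^\bullet(U\rtimes H,M)=H^\bullet\big(H,C^\bullet(U,M)\big).
\end{equation}

\begin{lemma}\label{weights}
Suppose that a central $\Gm\subset H$ acts with positive weights on the augmentation ideal of $\Oc(U)$ and with nonnegative weights on $M$. Then restriction to $H$ and projection to the weight zero part $M_0$ give $H^\bullet(U\rtimes H,M)\cong H^\bullet(H,M_0)$.
\end{lemma}

\begin{proof}
Only weight zero contributes to the right side of \eqref{EZ}, and the weight zero part of the normalized complex $C^\bullet(U,M)$ is $M_0$.
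\end{proof}

Unless stated otherwise, weights refer to the center of $\GL_n$, with $V$ of weight $1$. The coordinates with multi-index $\alpha$ have weight $|\alpha|$ on $\Fm$, and $|\alpha|-1$ on $\Fa$ and on $N$. In particular, a $G$-module with only positive weights has no cohomology.

Let $(Y,y)$ be $(\Fm,x_n)$ or $(\Fa,\p_n)$, and let $z_1,\dots,z_n$ be the coordinates $\p_jf(0)$, respectively $\xi^j(0)$, on $Y$. Let $P\subset G$ be the stabilizer of the line $ky$, acting on it by a character $\chi$. Let $L_a$ be the span of the Laurent monomials of degree $a$ in the coordinates of $Y$ in which the variables with negative exponent are exactly $z_1,\dots,z_n$.

\begin{lemma}\label{orbit}
Assume that the orbit map of $y$ has a section over each open set $\{z_j\neq0\}$. If $M$ is a $k$-free $G$-module and $M\ot L_a$ has only positive weights, then evaluation at $y$ gives
\[
H^\bullet(G,M\ot S^aY^*)\cong H^\bullet(P,M\ot\chi^{-a}).
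\]
\end{lemma}

\begin{proof}
Let $Y^\circ$ be the union of these open sets. Then $G\to Y^\circ/\Gm$ is a $P$-torsor which is trivial over each of the corresponding $n$ affine charts. So $R\ind_P^G\chi^{-a}$ is computed by the degree $a$ part of the \v Cech complex of $\Oc_{Y^\circ}$ (cf.\ \cite[I.5.12]{J}). The cone of $S^aY^*\to R\ind_P^G\chi^{-a}$ thus has a single cohomology module, which as a graded module is $L_a$. After tensoring with $M$ it has no $G$-cohomology. The tensor identity and Shapiro's lemma \cite[I.4.5, I.4.8]{J} give the claim.
\end{proof}

For positive integers $\lambda=(\lambda_1,\dots,\lambda_d)$ write $S^\lambda=S^{\lambda_1}\ot\cdots\ot S^{\lambda_d}$, and similarly $\Gamma^\lambda$ for divided powers.

\begin{proposition}\label{thom}
If some $\lambda_i>1$, or if $d>n$, then $H^\bullet(G_n,\om\ot S^\lambda\Fm^*)=0$. For $d\le n$, restriction and evaluation at $x_{n-d+1}\ot\cdots\ot x_n$ give
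\[
H^\bullet\big(G_n,\om\ot(\Fm^*)^{\ot d}\big)\cong H^\bullet(G_{n-d},\om).
\]
\end{proposition}

\begin{proof}
We may assume $n\ge1$. Write $S^\lambda\Fm^*=T\ot S^a\Fm^*$, singling out any factor. We apply Lemma~\ref{orbit} to $Y=\Fm$ and $M=\om\ot T$. A section over $\{z_j\ne0\}$ is $f\mapsto(x_1,\dots,\widehat{x_j},\dots,x_n,f)$. A monomial in $L_a$ has degree $-b\le-n$ in the $z_j$ and degree $a+b$ in coordinates of weight at least $2$. Its weight is at least $2a+b>n$, as required.

The group $P$ is $U\rtimes(G_{n-1}\times\Gm)$, where $U$ consists of the $\phi$ with $\phi^n=x_n$ which restrict to the identity on $x_n=0$. Grade by the last factor $\Gm$, giving $\p_n$ weight $1$. The coordinates on $U$ have weights $\alpha_n\ge1$, the module $T$ has nonnegative weights, and $\om\ot\chi^{-a}$ has weight $a-1$. By Lemma~\ref{weights} the cohomology vanishes for $a>1$. For $a=1$ it equals $H^\bullet(G_{n-1},\om\ot T_0)$, where $T_0$ is the analogue of $T$ in $n-1$ variables. Now iterate.
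\end{proof}

We next define the Chern--Weil map. Let $\Fe=\Fa\oplus A^r$. We view $(\xi,a_1,\dots,a_r)\in\Fe$ as the tuple of operators $\xi,\xi+a_1,\dots,\xi+a_r$ on $A$, so that $G_{n,r}$ acts on $\Fe$ by conjugation. The map $z:\Fe\to V$, $z=\xi(0)$, is equivariant; let $\Fe^\dagger$ be its kernel. The Koszul complex $K(z)=\Oc(\Fe)\ot\Om^\bullet$ comes with equivariant maps of differential graded algebras
\begin{equation}\label{koszul}
\Oc(\Fe^\dagger)\xleftarrow{\ \simeq\ }K(z)\longrightarrow\bigoplus_p\Om^p[p],
\end{equation}
the second being evaluation at $0\in\Fe$. On $\Fe^\dagger$ we have the invariant functions $h_i=a_i(0)$, and the elementary symmetric functions $c_i$ of the eigenvalues of $J=(\p_j\xi^i(0))$. So \eqref{koszul} defines a homomorphism of graded rings
\[
\cw:k[c,h]=k[c_1,\dots,c_n,h_1,\dots,h_r]\longrightarrow\bigoplus_pH^p(G_{n,r},\Om^p).
\]
By construction it commutes with restriction to $G_m\subset G_n$ and with inflation from $G_n$. Since $g^{-1}\xi g=\xi+\xi(g)/g$, the class $\cw(h_i)$ is represented up to sign by the cocycle $(g_1,\dots,g_r,\phi)\mapsto dg_i(0)$.

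\begin{proposition}\label{reduction}
{\rm(i)} The inclusion of Proposition~\ref{functions} induces an isomorphism $HH^\bullet(\Kc_n(k))\cong H^\bullet(G_{n,1},\om)$.

{\rm(ii)} Suppose that for each $m\le n$ the cohomology $H^\bullet(G_m,\om)$ is concentrated in degree $m$, with a basis $\{\cw(c):c\in B_m\}$, where $B_m\subset k[c]_m$. Then $H^\bullet(G_{n,r},\om)$ is concentrated in degree $n$, with basis
\[
\cw(c\,h^\mu),\qquad \mu\in\Zb_{\ge0}^r,\quad|\mu|\le n,\quad c\in B_{n-|\mu|}.
\]
\end{proposition}

\begin{proof}
The normalized $d$-cochains of $1+\Fm$ form the module $(S^{\ge1}\Fm^*)^{\ot d}$. The change of variables in \eqref{EZ} is linear in each $g_i$, so the Hochschild complex corresponds to the subcomplex with terms $(\Fm^*)^{\ot d}$. By Proposition~\ref{thom} the terms of the quotient, tensored with $\om$, have no $G$-cohomology. This proves (i).

For (ii), replace the cochains of $(1+\Fm)^r$ by the $r$th tensor power of the same subcomplex, and filter by degree. The first page of the spectral sequence is
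\[
\bigoplus_\mu H^{\bullet-|\mu|}\big(G_n,\om\ot(\Fm^*)^{\ot|\mu|}\big)=\bigoplus_{|\mu|\le n} H^{\bullet-|\mu|}(G_{n-|\mu|},\om),
\]
which lies in total degree $n$. For $d=|\mu|$, the cup product $\cw(c\,h^\mu)$ is up to sign the image of $\cw(c)$ under the map to the $\mu$th summand given by
\begin{equation}\label{anti}
\Om^{n-d}\to\om\ot(\Fm^*)^{\ot d},\qquad \beta\mapsto\big(f_1\ot\cdots\ot f_d\mapsto\beta\wedge df_1(0)\wedge\dots\wedge df_d(0)\big).
\end{equation}
Followed by the isomorphism of Proposition~\ref{thom}, this map induces restriction to $G_{n-d}$. The leading terms of the listed classes thus form a basis of the first page.
\end{proof}

\section{Chern classes in the stable range}\label{S3}

Over $\Fb_\ell$ we shall use strict polynomial functors and bifunctors. We recall from \cite[Theorem 2.10, Corollary 3.13]{FS} that the $\Gamma^\lambda$ are projective generators, and that in degree $d\le n$ evaluation at $V$ identifies Ext groups of functors with Ext groups of $\GL_n$-modules. In particular, for $F$ of degree $d\le n$ and a finite dimensional space $Z$, the generic linear map $Z\to V$ induces an isomorphism
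\begin{equation}\label{yoneda}
F(Z)\cong H^\bullet\big(\GL_n,F(V)\ot S(V^*\ot Z)\big),
\end{equation}
with the left side in degree zero.

\begin{lemma}\label{adjunction}
Let $k=\Fb_\ell$, and let $B(E,W)$ be a homogeneous covariant strict polynomial bifunctor of degree $d\le n$ in $E$. For a finite dimensional space $U$, the generic retraction $V\oplus U\to V$ induces a map
\[
B(V\oplus U,V^*)\to S(V^*\ot U)\ot B(V,V^*)
\]
which is an isomorphism on $H^\bullet(\GL_n,-)$.
\end{lemma}

\begin{proof}
Both sides are exact in $B$. Taking an injective resolution, we reduce to $B(E,W)=F(E)\ot S^b(W\ot Z)$. Then \eqref{yoneda} identifies both cohomologies with the part of $F(Z\oplus U)$ of degree $b$ in $Z$. The identifications are compatible, since the composite $Z\oplus U\to V\oplus U\to V$ is the generic linear map.
\end{proof}

\begin{lemma}\label{coadjoint}
Let $j\ge1$. Then $H^\bullet(G,\Om^i\ot S^j\Fa^*)=0$ if $k=\Zb$ and $i<n$, and also if $k=\Fb_\ell$ and $2(i+j)\le n$.
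\end{lemma}

\begin{proof}
\emph{The case $k=\Zb$.} We apply Lemma~\ref{orbit} to $Y=\Fa$. Write $x'=(x_1,\dots,x_{n-1})$. If $\xi^m(0)$ is invertible and $\iota(x')$ parametrizes the $m$th coordinate hyperplane, then
\[
\phi=\sum_{e\ge0}x_n^{[e]}\,(\xi^ex)(\iota(x'))
\]
belongs to $G$ and satisfies $\p_n\phi=\xi\circ\phi$. Indeed, this is an identity between integer polynomials which holds over $\mathbb Q$. This gives the required sections. The $z_m$ have weight $-1$ and the other coordinates have nonnegative weights, so $\Om^i\ot L_j$ has weights at least $n-i>0$.

The group $P$ consists of the maps $(\psi(x'),\,tx_n+g(x'))$ with $\psi\in G_{n-1}$, $t\in\Gm$ and $g(0)=0$. Grade by $\Gm$, now giving $x_n$ weight $1$. The coefficients of $g$ have weight $1$, and $\Om^i\ot\chi^{-j}$ has weights at least $j$. Lemma~\ref{weights} gives the vanishing.
\smallskip

\emph{The case $k=\Fb_\ell$.} We show by induction on $j$ that $\Om^i\ot S^j(\Fa^*\ot U)$ has no cohomology, for every $U=k^s$. Adjoin variables $u_1,\dots,u_s$ with $u_a^\ell=0$. Let $N_U$ be the group of substitutions $(x,u)\mapsto(x+f(x,u),u)$ with $f$ of order at least $2$. The group $N_U\rtimes\GL_n$ acts on the space $Y_U$ of $s$-tuples of vector fields
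\[
\p/\p u_a+\eta_a,\qquad\eta_a=\sum_m\eta_a^m(x,u)\p_m,\qquad\eta_a(0,0)=0 .
\]
Assign $U$-degree $|\beta|$ to the coefficient of $x^\alpha u^\beta$ in $f$, and $U$-degree $|\beta|+1$ to that in $\eta_a$.

Given $(\xi_1,\dots,\xi_s)\in\Fa^s$, put $v_a=\xi_a(0)$ and $vu=\sum v_au_a$. The $v_a$ are $N$-invariant. Conjugating $\p/\p u_a+\xi_a$ and $N$ by the shear $(x,u)\mapsto(x+vu,u)$ therefore defines a $\GL_n$-equivariant morphism of action groupoids $N\ltimes\Fa^s\to N_U\ltimes Y_U$, namely
\[
x+f(x)\mapsto x+f(x+vu),\qquad \eta_a=\xi_a(x+vu)-v_a .
\]
Let $\Ds(E)$ be the quotient of $S(E)$ by the $\ell$th powers of the elements of $E$. On $q$-cochains with values in $\Om^i$, pull-back along this morphism is the map of Lemma~\ref{adjunction} for
\[
B(E,W)=\wedge^iW\ot S(\Ds^{\ge1}E\ot W\ot U)\ot S(\Ds^{\ge2}E\ot W)^{\ot q}.
\]
Consider a component with $m$ factors from $\Ds^{\ge2}E\ot W$ and degree $d$ in $E$. It contributes to weight zero and $U$-degree $j$ only if $d=i+j+m$. As $d\ge2m$, this forces $d\le2(i+j)\le n$. Hence Lemma~\ref{adjunction} and \eqref{EZ} give
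\begin{equation}\label{shear}
H^\bullet\big(G,\Om^i\ot S^j(\Fa^*\ot U)\big)\cong H^\bullet\big(N_U\rtimes\GL_n,\Om^i\ot\Oc(Y_U)\big)_j ,
\end{equation}
where the subscript denotes the $U$-degree.

Setting $u=0$ maps $Y_U$ equivariantly onto $(\Fa^\dagger)^s$. The action on the target is transitive, and the orbit map of $0$ has the global section $(\zeta_a)\mapsto x+\sum u_a\zeta_a(x)$. The stabilizer of $0$ is $N'\rtimes G$, where $N'\subset N_U$ is defined by $f\equiv0$ modulo $(u)^2$. Let $Y'$ be the fiber over $0$. By Shapiro's lemma and \eqref{EZ}, the right side of \eqref{shear} is the $G$-cohomology of a complex with terms $\Om^i\ot\Oc(Y'\times N'^{\,q})_j$.

The group $G$ fixes the origin of the affine space $Y'\times N'^{\,q}$. The cotangent space there is a sum of copies of $\Fa^*$, each of $U$-degree at least $2$. The powers of the maximal ideal therefore induce a finite filtration of $\Oc(Y'\times N'^{\,q})_j$, whose quotients are direct summands of modules $S^{j'}(\Fa^*\ot U')$ with $1\le j'\le j/2$. For $j=1$ there are none, and for $j>1$ the induction hypothesis applies.
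\end{proof}

\begin{proposition}\label{stable}
Let $k=\Zb$ and $p\le n$, or $k=\Fb_\ell$ and $2p\le n$. Then $H^q(G_n,\Om^p)=0$ for $q\ne p$, and $\cw:k[c]_p\to H^p(G_n,\Om^p)$ is an isomorphism.
\end{proposition}

\begin{proof}
Take the homogeneous part of degree $p$ of \eqref{koszul}, with $r=0$. The kernel of its second map has the terms $\Om^{p-j}\ot S^j\Fa^*$, $j\ge1$. Lemmas~\ref{coadjoint} and~\ref{weights} give
\[
H^q(G,\Om^p)\cong H^{q-p}\big(G,S^p(\Fa^\dagger)^*\big)\cong H^{q-p}(\GL_n,S^p\gl_n^*).
\]
Over $\Zb$ and over a field, $\Oc(\gl_n)$ has invariants $k[c]$. It has no higher cohomology, since the quotients of its Cauchy filtration are tensor products of two dual Weyl modules \cite[II.4.13, II.B.4]{J}.
\end{proof}

\section{The Wu relations}\label{S4}

In this section $k=\Fb_\ell$. Write the $c_i$ as the elementary symmetric functions of $y_1,\dots,y_n$, and define operators $P^i$ on $k[c,h]$ by
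\begin{equation}\label{wu}
\sum_{i\ge0}t^iP^if=\frac{f(y_1+ty_1^\ell,\dots,y_n+ty_n^\ell,\;h_1+th_1^\ell,\dots,h_r+th_r^\ell)}{\prod_j(1+ty_j^{\ell-1})}.
\end{equation}
Let $\Wc_{n,r}\subset k[c,h]_n$ be the span of the elements $P^if$ of degree $n$ with $i\ge1$. Let $I_n\subset k[c]$ be the ideal of polynomials which vanish in $H^\bullet(X;k)$ for all complex projective $n$-manifolds $X$. Call the integers $\ell^j-1$, $j\ge1$, \emph{special}, and let $\nu(p,r)$ be the number of partitions of $p$ with at most $r$ special parts.

The next lemma collects classical facts (cf.\ \cite{Milnor,AH,BP}). We include the argument for the form that we need.

\begin{lemma}\label{topology}
{\rm(i)} $\Wc_{n,r}$ has codimension $\sum_{|\mu|\le n}\nu(n-|\mu|,0)$, where $\mu\in\Zb_{\ge0}^r$. It consists of the polynomials whose Chern numbers vanish mod $\ell$ on all projective $n$-manifolds with $r$ line bundles $L_i$, where $h_i=c_1(L_i)$.

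{\rm(ii)} If $n=p+r$, the degree $p$ part of $I_n$ has codimension $\nu(p,r)$ and equals $\{c\in k[c]_p: c\,h_1\cdots h_r\in\Wc_{n,r}\}$.
\end{lemma}

\begin{proof}
In degrees at most $n$, the Thom isomorphism identifies $k[c,h]$ with $H^{2\bullet}(MU\wedge(\CP^\infty)^r_+;k)$, the $c_i$ being tangential classes. The $P^i$ become the reduced powers, or $Sq^{2i}$ if $\ell=2$. By Milnor~\cite{Milnor}, $H^\bullet(MU;k)$ is free over the Steenrod algebra modulo the Bockstein, with generators $e_\lambda$ indexed by the partitions without special parts. Its tensor product with $k[h]$ is then free on the $e_\lambda h^\mu$. This gives the codimension in (i). The elements of $\Wc_{n,r}$ vanish on manifolds by the Pontryagin--Thom construction.

For each nonspecial $i$ choose a projective space or Milnor hypersurface $M_i$ of dimension $i$ on which the power sum $s_i=\sum y_j^i$ is nonzero mod $\ell$. For $i=\ell^j-1$ the functional $b_i:c\mapsto\int_{\CP^{i+1}}c\,h$, with $h$ the hyperplane class, has $b_i(s_i)=i+2\ne0$. Thus the $[M_i]$ and the $b_i$ are polynomial generators of $H_\bullet(BU;k)$.

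Consider $M_\lambda\times\CP^{\mu_1}\times\dots\times\CP^{\mu_r}$ with its $r$ hyperplane bundles, where $M_\lambda=\prod M_{\lambda_i}$. On it $c\,h^{\mu'}$ vanishes unless $\mu'\le\mu$, and takes the value $c[M_\lambda]$ if $\mu'=\mu$. These manifolds therefore give linearly independent functionals, and their number is the codimension just found. This proves (i).

By (i), the degree $p$ part of $I_n$ is contained in the second space in (ii). Taking each $\mu_i$ to be a power of $\ell$, possibly $1$, we see that this second space is annihilated by all products of an $[M_\lambda]$ with at most $r$ of the $b_i$. So it has codimension at least $\nu(p,r)$.

Finally, $k[c]_p$ has the basis $\overline{P^I}e_\lambda$, where $P^I$ is an admissible monomial and the bar is the conjugation of the Steenrod algebra. For $w\in H^{2r}(X;k)$, Wu's formula gives $\int_X(\overline{P^I}e_\lambda)\,w=\int_Xe_\lambda\cdot P^Iw$, with the ordinary action on $w$. Put $m_s=i_s-\ell i_{s+1}$. Then $P^I$ has degree $\sum m_s(\ell^s-1)$, and $P^Iw=0$ by instability if $\sum m_s>r$. Hence $I_n$ has codimension at most $\nu(p,r)$ in degree $p$, and (ii) follows.
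\end{proof}

\begin{proposition}\label{wurel}
The map $\cw:k[c,h]_n\to H^n(G_{n,r},\om)$ vanishes on $\Wc_{n,r}$.
\end{proposition}

\begin{proof}
The $\ell$th power of a derivation of $A$ is a derivation, hence lies in $\Fa$, and Jacobson's formula gives $(\xi+a)^\ell=\xi^\ell+a^\ell+\xi^{\ell-1}(a)$. So taking $\ell$th powers is an equivariant polynomial self-map of $\Fe$. Extend scalars to $k[t]/(t^{n+1})$, and put
\[
\Psi(D)=D+tD^\ell,\qquad D\in\Fe .
\]
This is an equivariant automorphism of the scheme $\Fe$, fixing $0$. Expanding $\xi(\xi^{\ell-1}x_i)$ at the origin gives
\[
z\circ\Psi=Cz,\qquad C^i_j=\delta^i_j+t\,\p_j(\xi^{\ell-1}x_i)(0).
\]
The matrix $C$ is invertible, so $\Psi$ preserves $\Fe^\dagger$. On $\Fe^\dagger$ one has
\begin{equation}\label{onzero}
C=1+tJ^{\ell-1},\qquad J\circ\Psi=J+tJ^\ell,\qquad h_i\circ\Psi=h_i+th_i^\ell .
\end{equation}

Write $\Oc=\Oc(\Fe)$ and $\Oc^\dagger=\Oc(\Fe^\dagger)$. Both $K(z)$ and $K(z\circ\Psi)$ are equivariant resolutions of $\Oc^\dagger$. Projection to their last terms defines morphisms $\pi,\pi':\Oc^\dagger\to\Oc\ot\om[n]$ in the derived category of equivariant $\Oc$-modules, and $\pi'=\Psi^*\pi$. After forgetting the group action, the exterior powers of $C$ compare the two resolutions and give
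\begin{equation}\label{law}
\pi'=\det(1+tJ^{\ell-1})^{-1}\,\pi .
\end{equation}
The matrix $C$ need not be equivariant. However, $\Ext^b_{\Oc}(\Oc^\dagger,\Oc)=0$ for $b\ne n$, so the equivariant $\Ext^n$ is the space of invariants in the ordinary one. Therefore \eqref{law} holds equivariantly.

An element $f\in k[c,h]$ defines an equivariant morphism $\Oc\to\Oc^\dagger$, and so a class $\pi f\in H^n(G_{n,r},\Oc\ot\om)$. Its value at $0\in\Fe$ is $\cw$ of the degree $n$ part of $f$. By \eqref{onzero} and \eqref{law},
\[
\Psi^*(\pi f)=\pi'\,(f\circ\Psi)=\sum_it^i\,\pi\,P^if .
\]
Since $\Psi(0)=0$, the value of the left side at $0$ does not depend on $t$. Comparing coefficients of $t^i$ for $1\le i\le n$ proves the claim.
\end{proof}

\section{Hopf cyclic cohomology of $\Kc_n(R)$}\label{S5}

For the next two lemmas let $k=\Fb_\ell$. To leave the stable range we resolve $\wedge^rV$ by polynomial functors of $\Fm^*$, whose cohomology is controlled by Proposition~\ref{thom}.

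Let $W^\bullet$ be the cosimplicial vector space whose normalization is $k$ in degree $1$. The duals of the d\'ecalage isomorphisms of Quillen and Illusie \cite[I.4.3.2.1]{Ill} state that
\begin{equation}\label{decalage}
\Gamma^a(E\ot W^\bullet)\simeq\wedge^aE\,[-a],\qquad \wedge^a(E\ot W^\bullet)\simeq S^aE\,[-a].
\end{equation}
For a nonnegative chain complex $T$ of strict polynomial functors of degree $d$, let $\theta T$ be the total complex of the normalization of $T(W^\bullet)$, with cosimplicial degrees counted negatively. The normalized terms are cross effects, and vanish beyond cosimplicial degree $d$. So both spectral sequences of this double complex converge.

\begin{lemma}\label{evaluation}
Let $d\le n$, and suppose that $H^\bullet(G_{n-d},\om)$ is a space $E$ concentrated in degree $n-d$. Then
\[
H^q\big(G_n,\om\ot T(\Fm)^*\big)\cong\Hom\big(H_{q-n}(\theta T),E\big).
\]
\end{lemma}

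\begin{proof}
We may replace $T$ by a complex of finite sums of functors $\Gamma^\lambda$. On such sums consider the two additive functors
\[
F\mapsto H^{n-d}\big(G_n,\om\ot F(\Fm)^*\big),\qquad F\mapsto\Hom\big(H_{-d}(\theta F),E\big).
\]
By Proposition~\ref{thom} and \eqref{decalage}, the corresponding groups in all other degrees vanish. It therefore suffices to show that these functors are isomorphic.

Both vanish on $\Gamma^\lambda$ unless $\lambda=(1,\dots,1)$, and both take the value $E$ on the tensor power $\ot^d$. The endomorphisms of $\ot^d$ are spanned by the permutations. For a transposition $\tau$, the endomorphism $1+\tau$ factors through $\Gamma^{(2,1,\dots,1)}$, so it acts by zero under both functors. Permutations thus act on both copies of $E$ by their sign, which gives the isomorphism.
\end{proof}

\begin{lemma}\label{descent}
Suppose that for all $m<p$ the cohomology $H^\bullet(G_m,\om)$ is concentrated in degree $m$ and has dimension $\nu(m,0)$. Then for $n=p+r$ restriction fits into an exact sequence
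\[
\cdots\to C^q\to H^q(G_n,\Om^p)\to H^q(G_p,\om)\to C^{q+1}\to\cdots,
\]
where $C^q=0$ for $q\ne p$ and $\dim C^p=\nu(p,r)-\nu(p,0)$.
\end{lemma}

\begin{proof}
The functor $\Ds^+=\Ds^{\ge1}$ is the monad of nonunital commutative algebras satisfying $f^\ell=0$. For such an algebra $I$, take indecomposables in its standard simplicial free resolution. The result is a simplicial vector space $\mathcal R_\bullet(I)$, with
\[
\mathcal R_s(I)=\underbrace{\Ds^+\circ\dots\circ\Ds^+}_{s}(I).
\]
If $I$ is free, the augmentation $\mathcal R_\bullet(I)\to I/I^2$ is a homotopy equivalence. This applies to $\Fm=\Ds^+(V^*)$. Hence $(\wedge^r\mathcal R_\bullet(\Fm))^*$ is a $G$-equivariant resolution of $\wedge^rV$, and its tensor product with $\om$ resolves $\Om^p$.

Filter by the polynomial degree in $\Fm$. Only the last face uses the multiplication of $\Fm$, and the terms involving this multiplication lower the degree. The dual resolution thus has a decreasing filtration $F^r\supset F^{r+1}\supset\cdots$ with
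\[
F^d/F^{d+1}=T_d(\Fm)^*,
\]
where $T_d(W)$ is the degree $d$ part of $\wedge^r\mathcal R_\bullet(W)$, for $W$ with zero multiplication. The complex $\om\ot F^{n+1}$ has positive weights and can be disregarded.

The first quotient is $\wedge^r\Fm^*$. The normalized bar complex of the symmetric algebra gives an exact sequence
\[
0\to\wedge^r\Fm^*\to(\Fm^*)^{\ot r}\to\cdots\to S^r\Fm^*\to0,
\]
whose terms after $(\Fm^*)^{\ot r}$ are sums of $S^\lambda\Fm^*$ with some $\lambda_i>1$. By Proposition~\ref{thom}, $H^\bullet(G_n,\om\ot\wedge^r\Fm^*)=H^\bullet(G_p,\om)$. The resulting map from $H^\bullet(G_n,\Om^p)$ is induced by \eqref{anti}, so it is restriction. We obtain the exact sequence with $C^q=H^q(G_n,\om\ot F^{r+1})$.

It remains to compute $\theta T_d$. The augmentation ideal $\Gamma^+(W)$ of a divided power algebra is a free $\Ds^+$-algebra, on the $\ell^j$th divided powers of a basis of $W$. Its indecomposables are naturally $Q\ot W$, where $Q$ has one basis vector in each grading $\ell^j$, $j\ge0$. Projection to $\Gamma^1W=W$ is an algebra map when $W$ has zero multiplication. We therefore have maps of graded simplicial cosimplicial spaces
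\[
\wedge^r\mathcal R_\bullet(W^\bullet)\longleftarrow\wedge^r\mathcal R_\bullet(\Gamma^+W^\bullet)\longrightarrow\wedge^r(Q\ot W^\bullet).
\]
By freeness the right map is an equivalence in each cosimplicial degree. By \eqref{decalage}, $\Gamma^+W^\bullet\to W^\bullet$ is a homotopy equivalence of cosimplicial graded vector spaces. Each $\wedge^r\mathcal R_s$ is a functor of the underlying vector space, so the left map is an equivalence in each simplicial degree. In grading $d$ all three normalizations vanish beyond cosimplicial degree $d$, so the total complexes are quasi-isomorphic. Using \eqref{decalage} again, we get
\[
\theta T_d\simeq (S^rQ)_d\,[-r].
\]

For $r<d\le n$, Lemma~\ref{evaluation} now shows that $\om\ot T_d(\Fm)^*$ has cohomology only in degree $p$, of dimension $\nu(n-d,0)\dim(S^rQ)_d$. The monomials in $(S^rQ)_d$ correspond to the partitions of $d-r$ into at most $r$ parts, all special. Summing over $d$ gives $\nu(p,r)-\nu(p,0)$.
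\end{proof}

For $k=\Zb$ let $I_n$ again be the ideal of relations among the Chern classes of projective $n$-manifolds, and put $\Wc_{n,r}=0$. Products of projective spaces have rationally independent Chern numbers. So, as in the proof of Lemma~\ref{topology}, no nonzero element of $\Zb[c,h]_n$ vanishes on all manifolds, and $I_n=\Zb[c]_{>n}$.

\begin{theorem}\label{ring}
Let $k=\Zb$ or $\Fb_\ell$. Then $H^q(G_n,\Om^p)=0$ for $q\ne p$, and $\cw$ induces an isomorphism of graded rings
\[
k[c_1,\dots,c_n]/I_n\;\cong\;\bigoplus_pH^p(G_n,\Om^p).
\]
For every $r\ge0$, $H^\bullet(G_{n,r},\om)$ is concentrated in degree $n$, and $\cw$ induces
\begin{equation}\label{lines}
k[c,h]_n/\Wc_{n,r}\;\cong\;H^n(G_{n,r},\om).
\end{equation}
\end{theorem}

\begin{proof}
For $k=\Zb$ this follows from Propositions~\ref{stable} and~\ref{reduction}. Let $k=\Fb_\ell$.

We show by induction on $p$ that $H^\bullet(G_p,\om)$ is concentrated in degree $p$, is spanned by Chern classes, and has dimension $\nu(p,0)$. The case $p=0$ is trivial. For $p>0$, Lemma~\ref{descent} with $r=p$ and Proposition~\ref{stable} show that only degrees $p-1$ and $p$ occur, and give the exact sequence
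\[
0\to H^{p-1}(G_p,\om)\to C^p\to k[c]_p\xrightarrow{\ \cw\ }H^p(G_p,\om)\to0 .
\]
Since $\dim k[c]_p=\nu(p,p)$, we get
\[
\dim H^p(G_p,\om)-\dim H^{p-1}(G_p,\om)=\nu(p,0).
\]
By Proposition~\ref{wurel} and Lemma~\ref{topology}(i), both with $r=0$, the first dimension is at most $\nu(p,0)$. Hence it equals $\nu(p,0)$ and the second is zero, which completes the induction.

Proposition~\ref{reduction}(ii) now shows that $H^\bullet(G_{n,r},\om)$ is concentrated in degree $n$, that $\cw$ maps onto it, and that its dimension is $\sum_\mu\nu(n-|\mu|,0)$. With Proposition~\ref{wurel} and Lemma~\ref{topology}(i) this proves \eqref{lines}.

Finally let $n=p+r$. By Lemma~\ref{descent}, $H^\bullet(G_n,\Om^p)$ is concentrated in degree $p$ and has dimension $\nu(p,r)$. If $c\in k[c]_p$ and $\cw(c)=0$, then $\cw(c\,h_1\cdots h_r)=0$, so $c\in I_n$ by \eqref{lines} and Lemma~\ref{topology}(ii). As $I_n$ has codimension $\nu(p,r)$ in degree $p$, the map $\cw$ is onto and its kernel is $I_n$.
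\end{proof}

We identify $R[c]_{\le n}$ with $R[c,h]_n$, for a single variable $h$, by multiplying each homogeneous part by the appropriate power of $h$. Since $R$ is flat over $k$, the module $\Wc_n(R)$ defined by the numbers \eqref{numbers} corresponds to $R\ot\Wc_{n,1}$. By Proposition~\ref{reduction}(i), $\cw$ defines a map
\[
\kappa:R[c_1,\dots,c_n]_{\le n}\to HH^n(\Kc_n(R)).
\]

\begin{theorem}\label{main}
Let $R$ be an integral domain and $n\ge1$, and take coefficients in ${}^{\s^{-1}}R$. Then $HH^q(\Kc_n(R))=0$ for $q\ne n$, and $\kappa$ induces an isomorphism of free $R$-modules
\[
R[c_1,\dots,c_n]_{\le n}\big/\Wc_n(R)\;\cong\;HH^n(\Kc_n(R)).
\]
The groups $HC^{n+2i}(\Kc_n(R))$, $i\ge0$, and $HP^{n}(\Kc_n(R))$ are canonically isomorphic to this module. The other cyclic groups, and the periodic group of the opposite parity, vanish. In characteristic zero $\Wc_n(R)=0$; in characteristic $\ell$ it is spanned by the elements $P^if$ of degree $n$, $i\ge1$, given by \eqref{wu} with $r=1$.
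\end{theorem}

\begin{proof}
For $R=k$ the assertions on Hochschild cohomology are Proposition~\ref{reduction}(i) and Theorem~\ref{ring} with $r=1$. The general case follows by flat base change. Connes' exact sequence then gives $HC^q=0$ for $q<n$ and for $q=n+1$, an isomorphism $HC^n\cong HH^n$, and isomorphisms $HC^q\cong HC^{q+2}$ for $q\ge n$.
\end{proof}

\begin{corollary}\label{rank}
In characteristic $\ell$, the rank of $HP^\bullet(\Kc_n(R))$ is the coefficient of $t^n$ in
\[
\frac1{1-t}\prod_{\substack{i\ge1\\ i+1\neq\ell,\ell^2,\dots}}\frac1{1-t^i}.
\]
Thus $HP^\bullet(\Kc_n(R))$ is the full truncated polynomial ring if and only if $R$ has characteristic $0$ or characteristic $\ell>n+1$. Moreover,
\[
HP^\bullet(\Kc_n(\Fb_2))\cong\Hom\big(\mathfrak N_n(\RP^\infty),\Fb_2\big).
\]
\end{corollary}

\begin{proof}
The rank is $\sum_{p\le n}\nu(p,0)$, and the smallest special integer is $\ell-1$. For $\ell=2$, replacing Chern classes by Stiefel--Whitney classes turns \eqref{wu} into the total Steenrod square on $H^\bullet(MO\wedge\RP^\infty_+;\Fb_2)$. By Thom's theorem~\cite{Thom}, the indecomposable quotient of this module is dual to $\mathfrak N_\bullet(\RP^\infty)$.
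\end{proof}

\begin{remark}
The complex for $\Kc_n(\Zb)$ and its cohomology are both free. Hence the Hopf algebra $\Kc_n(\Zb)\ot R$ has the full truncated polynomial ring as its cohomology, for every commutative ring $R$. In characteristic $\ell$ the Wu relations appear exactly on passing to the quotient which acts faithfully on the crossed product.
\end{remark}

\section{Explicit calculations for $n\le2$}\label{S6}

For $n=1$ the classes $\cw(h)$ and $\cw(c_1)$ are represented, up to sign, by $g'(0)$ and $\phi''(0)/\phi'(0)$. Dividing by $\s$ gives
\[
\kappa(1)=\pm[\s^{-1}X_1],\qquad\kappa(c_1)=\pm[\s^{-2}\s^1_{11}].
\]
These are the two cocycles found in \cite{MR}. They form a basis over every integral domain of characteristic different from $2$. In characteristic $2$ the only relation is $P^1(1)=c_1$, and indeed $\s^1_{11}=0$.

For $n=2$ the truncated ring has the basis $1,c_1,c_1^2,c_2$. In characteristic $3$ the only relation is $\kappa(c_1^2+c_2)=0$, coming from $P^1(1)$. In characteristic $2$ one has
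\[
P^2(1)=c_1^2+c_2,\qquad P^1(c_1)=0,\qquad P^1(h)=h^2+c_1h .
\]
The last relation says that the transverse fundamental class $\kappa(1)$ equals the Chern class $\kappa(c_1)$. This can be checked directly. Since $X_1^2=X_2^2=0$,
\[
\Delta(X_1X_2)=X_1X_2\ot1+\s\ot X_1X_2+\sum_i\big(\s^i_2X_1+\s^i_1X_2+\s^i_{12}\big)\ot X_i ,
\]
and therefore
\[
b(\s^{-1}X_1X_2)=\sum_i\s^{-1}(\s^i_2X_1+\s^i_1X_2)\ot\s^{-1}X_i+\sum_i\s^{-1}\s^i_{12}\ot\s^{-1}X_i .
\]
The first sum represents $\kappa(1)$ and the second represents $\kappa(c_1)$.

\end{document}
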